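\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SRG}{\operatorname{SRG}}
\newcommand{\Kre}{\operatorname{Kre}}
\title[Commuting projections and $\SRG(266,45,0,9)$]{Nonexistence of a
  Strongly Regular Graph with Parameters $(266,45,0,9)$:
  A Short Proof by Commuting Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E30; Secondary 05C50, 05B05}
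\keywords{strongly regular graph, Euclidean representation,
  commuting projections, Krein graph}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Akiyama's theorem that there is no
strongly regular graph with parameters $(266,45,0,9)$. Only real linear
algebra and counting are used. Each vertex of such a graph determines an
orthogonal projection of rank~$12$ in $\R^{57}$, and one trace computation,
$12+4-16=0$, shows that these projections commute. A common eigenbasis
extends the graph to a strongly regular graph with parameters
$(324,57,0,12)$. The latter is known not to exist, and we include a full
proof of that fact. The extension step works for the whole family of
triangle-free Krein parameters.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

An $\SRG(v,k,\lambda,\mu)$, or strongly regular graph with these parameters,
is a $k$-regular simple graph on $v$ vertices in which two distinct vertices
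have $\lambda$ or $\mu$ common neighbours according as they are adjacent or
not. We refer to \cite{BVM} for background. The following theorem was
recently proved, and verified in Lean, by Akiyama \cite{Akiyama}.

\begin{theorem}\label{thm:main}
There is no $\SRG(266,45,0,9)$.
\end{theorem}

The proof in \cite{Akiyama} passes from a local lattice of rank~$12$ to an
even unimodular lattice of rank~$24$, finds its root system with harmonic
theta series, and eliminates four possible complements. One branch leads to
a quasi-symmetric $2$-$(56,12,9)$ design, which is extended, by means of
triangular graphs and a ternary code, to an $\SRG(324,57,0,12)$. We reach
this last graph directly, by diagonalizing a family of symmetric matrices.
Lattices, modular forms, root systems, codes and the accompanying case
analysis are not needed.

\subsection*{The mathematical mechanism}
Represent the vertices $x$ by vectors $b_x\in\R^{57}$, and let $P_x$ project
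onto the orthogonal complement of the vectors of the neighbours of $x$.
The key observation is the symmetry $P_xb_y=P_yb_x$. It gives the first two
implications in
\[
\begin{gathered}
\SRG(266,45,0,9)\ \Longrightarrow\ P_xP_y=0\text{ on edges}
\ \Longrightarrow\ \text{all $P_x$ commute}\\
\Longrightarrow\ \text{the $b_x$ are $(0,1)$-vectors}
\ \Longrightarrow\ \SRG(324,57,0,12).
\end{gathered}
\]
In the larger graph, the $1540$ copies of $K_{3,3}$ through an edge fall into
classes of size six, which is impossible.

\subsection*{Prior results and scope}
The nonexistence of an $\SRG(324,57,0,12)$ is a theorem of Gavrilyuk and
Makhnev \cite{GM}. It also follows from the computer classification of
biplanes by Kaski and \"Osterg\aa rd \cite{KO}. We prove it in
Section~\ref{sec:krein}, so that no part of the difficulty is left to a
citation. The plan of that section is taken from
\cite[Sections~6.3--6.4]{Akiyama}: two cubic subgraphs, completion of a
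four-cycle, a parity argument, and a count of crowns. Our change is to derive
the local counts from a single identity, the equality case of the Krein
condition studied by Cameron, Goethals and Seidel \cite{CGS}.

The new part is the extension in Sections~\ref{sec:projections}
and~\ref{sec:extension}. Chen, Makhnev and Nirova \cite{CMN} obtain the larger
graph under the additional assumption that the smaller one is the complement
of the block graph of a quasi-symmetric design. Remark~\ref{rem:general}
shows that this assumption can be dropped throughout their family.

The tools have precedents. The image of $P_x$ is the $12$-dimensional space
that carries the local lattice of \cite[Section~2]{Akiyama}. The trilinear
form we use is a modification of the one defining the Norton algebra
\cite{Norton}. Correcting a third moment by lower moments in order to recover
an orthogonal basis is familiar in tensor decomposition \cite{AGHKT}, as is
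the link between such bases and associative algebras \cite{BDHR}.
No result of these papers is assumed below.

\section{The Gram vectors and their projections}\label{sec:projections}

Let $\Gamma$ be an $\SRG(266,45,0,9)$ with adjacency matrix $A$. We write
$x\sim y$ for adjacency, $J$ for an all-one matrix and $\one$ for an all-one
vector. From $A^2=36I-9A+9J$ and $\tr A=0$, the spectrum of $A$ is
$45^{(1)},3^{(209)},(-12)^{(56)}$. Hence $9I+3J-3A$ has spectrum
$672^{(1)},0^{(209)},45^{(56)}$. It is therefore the Gram matrix of column
vectors $b_x$ spanning $\R^{57}$:
\[
\ip{b_x}{b_y}=
\begin{cases}
12&\text{if }x=y,\\
0&\text{if }x\sim y,\\
3&\text{otherwise.}
\end{cases}
\]
Put $j=\frac1{56}\sum_xb_x$. Then $\ip{j}{b_x}=672/56=12$ and $\ip jj=57$.

\begin{lemma}\label{lem:moments}
For every vertex $x$,
\begin{align}
\sum_zb_zb_z\tp&=45I+11jj\tp,\label{eq:frame}\\
\sum_{y\sim x}b_y&=12(j-b_x).\label{eq:neighbours}
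\end{align}
\end{lemma}
\begin{proof}
The left side of~\eqref{eq:frame} has the same nonzero eigenvalues as the
Gram matrix and sends $j$ to $672j$. It therefore acts as $45I$ on $j^\perp$.
Since $672=45+11\cdot57$, this proves~\eqref{eq:frame}.

Pair the left side of~\eqref{eq:neighbours} with $b_z$. The result is $0$ if
$z=x$, is $12+44\cdot3=144$ if $z\sim x$, and is $36\cdot3=108$ otherwise.
The right side gives the same values, and the $b_z$ span.
\end{proof}

For $u\in\R^{57}$ define a symmetric matrix $T(u)$ by
\begin{equation}\label{eq:T}
27\,T(u)=\sum_z\ip{u}{b_z}\,b_zb_z\tp-2\ip uj\,jj\tp
-9\bigl(\ip uj\,I+uj\tp+ju\tp\bigr).
\end{equation}
(The coefficients are chosen so that $T(u)$ would be $\diag(u)$ if the $b_z$
were the incidence vectors of the blocks of a $3$-$(57,12,2)$ design.)
The trilinear form $\ip{T(u)v}{w}$ is visibly symmetric in $u,v,w$.
Thus the matrices $P_x=T(b_x)$ satisfy
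\begin{equation}\label{eq:symmetry}
P_xb_y=P_yb_x\qquad\text{for all vertices }x,y.
\end{equation}
Let $N_x$ be the span of the vectors $b_y$ with $y\sim x$.

\begin{lemma}[Vertex projections]\label{lem:projection}
The matrix $P_x$ is the orthogonal projection with kernel $N_x$, and
\begin{equation}\label{eq:P}
P_x=I+\frac13(j-b_x)(j-b_x)\tp-\frac19\sum_{y\sim x}b_yb_y\tp.
\end{equation}
Moreover $\tr P_x=12$ and $P_xj=P_xb_x=b_x$.
\end{lemma}
\begin{proof}
The Gram matrix and~\eqref{eq:frame} give
\[
\sum_z\ip{b_x}{b_z}\,b_zb_z\tp
=9b_xb_x\tp+3(45I+11jj\tp)-3\sum_{y\sim x}b_yb_y\tp.
\]
Substituting this and $\ip{b_x}{j}=12$ in~\eqref{eq:T} yields~\eqref{eq:P}.

By~\eqref{eq:neighbours} we have $j-b_x\in N_x$, so~\eqref{eq:P} shows that
$P_x$ is the identity on $N_x^\perp$. The neighbours of $x$ are pairwise
nonadjacent, so their vectors have Gram matrix $9I+3J$. For $z\sim x$ it
follows from~\eqref{eq:neighbours} that
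\[
P_xb_z=b_z+4(j-b_x)-\tfrac19\bigl(9b_z+36(j-b_x)\bigr)=0.
\]
Thus $P_x$ is the stated projection. As $9I+3J$ is nonsingular,
$\tr P_x=57-45=12$. The last assertion holds because $b_x\in N_x^\perp$ and
$j-b_x\in N_x$.
\end{proof}

\section{The extension is forced}\label{sec:extension}

\subsection{The projections commute}

\begin{proposition}\label{prop:commute}
If $x\sim y$, then $P_xP_y=0$. Any two of the projections $P_x$ commute.
\end{proposition}
\begin{proof}
Let $x\sim y$. Lemma~\ref{lem:projection} gives $P_y(j-b_x)=b_y$, and
by~\eqref{eq:symmetry} every vertex $z$ satisfies
\[
\ip{P_yb_z}{b_z}=\ip{P_zb_y}{b_z}=\ip{b_y}{P_zb_z}=\ip{b_y}{b_z}.
\]
Multiply~\eqref{eq:P} by $P_y$ and take the trace:
\begin{equation}\label{eq:trace}
\tr(P_xP_y)=12+\frac13\ip{b_y}{j-b_x}-\frac19\sum_{z\sim x}\ip{b_y}{b_z}
=12+4-16=0.
\end{equation}
For orthogonal projections, $\tr(P_xP_y)$ is the sum of the squares of the
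entries of $P_xP_y$. Hence $P_xP_y=0$.

Now let $x,z$ be arbitrary. For every $y\sim x$ we get
$P_xP_zb_y=P_xP_yb_z=0$. So $P_z$ maps $N_x=\ker P_x$ into itself. Being
symmetric, it also preserves $N_x^\perp$, and therefore commutes with $P_x$.
\end{proof}

\subsection{The common eigenbasis and the larger graph}

\begin{proposition}[Extension]\label{prop:extension}
The graph $\Gamma$ is the subgraph induced on the non-neighbours of a vertex
in an $\SRG(324,57,0,12)$.
\end{proposition}
\begin{proof}
Choose orthonormal coordinates in which all the $P_x$ are diagonal. Their
diagonal entries are $0$ or $1$, so the $p$th coordinate of $b_x=P_xj$ is $0$
or $j_p$. The $(p,p)$ entry of~\eqref{eq:frame} then reads
\[
45+11j_p^2=\sum_x(b_x)_p^2=j_p\sum_x(b_x)_p=56j_p^2.
\]
Thus $j_p=\pm1$, and after changing signs of basis vectors we have $j=\one$.
Call the $57$ coordinates \emph{points}. Each $b_x$ is now the incidence
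vector of a set $B_x$ of $12$ points. By~\eqref{eq:frame}, a point lies in
$56$ of these sets and two distinct points lie together in $11$.

Adjoin to $\Gamma$ the $57$ points and one more vertex $\infty$. Join
$\infty$ to every point, and join each vertex $x$ of $\Gamma$ to the points of
$B_x$. The new graph has $324$ vertices and is regular of degree
$57=1+56=12+45$. It has no triangle, since $\Gamma$ has none, the points are
pairwise nonadjacent, and $B_x\cap B_y=\emptyset$ for $x\sim y$.
Each nonadjacent pair has $12$ common neighbours:
\begin{itemize}
\item $\infty$ and $x$ have the $12$ points of $B_x$;
\item two points have $\infty$ and $11$ vertices of $\Gamma$;
\item $x$ and a point $p\notin B_x$ have $12$ vertices of $\Gamma$, by the
$p$th coordinate of~\eqref{eq:neighbours};
\item two nonadjacent vertices of $\Gamma$ have $3$ points and $9$ vertices
of $\Gamma$.\qedhere
\end{itemize}
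\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:extension}, an $\SRG(266,45,0,9)$ yields an
$\SRG(324,57,0,12)$. This contradicts Theorem~\ref{thm:krein}, proved in the
next section.
\end{proof}

\begin{remark}\label{rem:general}
For an integer $r\ge1$ put $m=r(r+1)$, $k=r^2(r+2)$ and $n=k+m$. The same
proof extends every $\SRG\bigl((r^2+2r-1)(r^2+3r+1),k,0,r^2\bigr)$ to an
$\SRG\bigl(r^2(r+3)^2,n,0,m\bigr)$, that is, to a Krein graph $\Kre(r)$.
Use the Gram matrix $r(rI+J-A)$, whose nonzero eigenvalues are $m(n-1)$ once
and $k$ with multiplicity $n-1$, and put $j=\frac1{n-1}\sum_xb_x$.
The right sides of~\eqref{eq:frame} and~\eqref{eq:neighbours} become
$kI+(m-1)jj\tp$ and $m(j-b_x)$. Replace $27,2,9$ in~\eqref{eq:T} by
$r^3,r-1,r^2$. Then the coefficients $1/3,1/9$ in~\eqref{eq:P} become
$1/r,1/r^2$, and the trace~\eqref{eq:trace} is $m+m/r-m^2/r^2=0$.
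Finally $k+(m-1)j_p^2=(n-1)j_p^2$ again gives $j_p=\pm1$.
\end{remark}

\section{The Krein graph obstruction}\label{sec:krein}

Nothing from the preceding two sections is used here.

\begin{theorem}[Gavrilyuk--Makhnev \cite{GM}]\label{thm:krein}
There is no $\SRG(324,57,0,12)$.
\end{theorem}

Suppose that $K$ is such a graph. From now on adjacency refers to $K$.
Its adjacency matrix satisfies $A_K^2=45I-12A_K+12J$. Put $F=A_K-3I$ and
$G=\frac16J-F$, so that
\begin{equation}\label{eq:FG}
F^2=12J-18F,\qquad G\one=0,\qquad G^2=18G.
\end{equation}

\subsection{The triple identity}

\begin{lemma}\label{lem:triple}
For all vertices $x,y,z$, not necessarily distinct,
\begin{align}
\sum_wG_{xw}G_{yw}G_{zw}&=0,\label{eq:GGG}\\
\sum_wF_{xw}F_{yw}F_{zw}&=3-3(F_{xy}+F_{xz}+F_{yz}).\label{eq:FFF}
\end{align}
In particular, every independent triple has exactly three common neighbours.
\end{lemma}
\begin{proof}
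Square the left side of~\eqref{eq:GGG} and sum over $x,y,z$. The result is the
sum of the cubes of the entries of $G^2=18G$. Each row of $6G$ has one entry
$19$, has $57$ entries $-5$, and has $266$ entries $1$. Since
$19^3-57\cdot5^3+266=0$, we obtain~\eqref{eq:GGG}.

Substitute $F=\frac16J-G$ in the left side of~\eqref{eq:FFF}.
By~\eqref{eq:FG} and~\eqref{eq:GGG} it equals
$\frac32+3(G_{xy}+G_{xz}+G_{yz})$, which is the right side. For an independent
triple, the left side counts common neighbours and the right side is~$3$.
\end{proof}

\subsection{Two cospectral cubic graphs}
A \emph{biclique} is a set of six vertices inducing $K_{3,3}$. Since $K$ has
no triangles, Lemma~\ref{lem:triple} shows that every independent triple is a
side of exactly one biclique, the other side being its set of common
neighbours. A vertex outside a biclique therefore has at most two neighbours
in it, and they lie in the same side.

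Fix a biclique $\Delta$ with sides $\sigma,\tau$ and characteristic vector
$\one_\Delta$. Define
\[
\eps=\eps_\Delta=-G\one_\Delta=F\one_\Delta-\one.
\]
Then $\eps=-1$ on $\Delta$, while for $w\notin\Delta$ the number of neighbours
of $w$ in $\Delta$ is $1+\eps(w)$. Thus $\eps$ takes values in $\{-1,0,1\}$.
Let $U_+$ and $U_-$ be the sets on which it equals $1$ and $-1$.

Sum~\eqref{eq:FFF} over $z\in\Delta$ and subtract $(F^2)_{xy}=12-18F_{xy}$.
This gives
\[
\sum_wF_{xw}F_{yw}\,\eps(w)=-3\bigl(\eps(x)+\eps(y)\bigr).
\]
Taking first $y=x$, and then distinct nonadjacent $x,y\in U_+$, we obtain
\begin{align}
\sum_{w\sim x}\eps(w)&=-15\,\eps(x)&&\text{for all }x,\label{eq:one}\\
\sum_{w\sim x,\ w\sim y}\eps(w)&=-6
&&\text{for distinct nonadjacent }x,y\in U_+.\label{eq:two}
\end{align}

\begin{lemma}\label{lem:cubic}
The sets $U_+$ and $U_-$ induce cubic graphs on $54$ vertices with the same
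spectrum. Each vertex of $U_+$ has $18$ neighbours in $U_-$.
\end{lemma}
\begin{proof}
For each of the six pairs $\pi$ contained in $\sigma$ or in $\tau$, let
$C_\pi$ be the set of its $12-3=9$ common neighbours outside $\Delta$. These
sets partition $U_+$. So $|U_+|=54$, and $|U_-|=54$ because
$\ip{\eps}{\one}=0$.

Let $x\in U_+$ have its two $\Delta$-neighbours in $\sigma$, say.
If $\pi\subset\sigma$, then $x$ is adjacent to a vertex of $\pi$ and so has no
neighbour in $C_\pi$. If $\pi\subset\tau$, then $\pi\cup\{x\}$ is an
independent triple with exactly two common neighbours in $\Delta$. Hence
\begin{equation}\label{eq:cover}
\text{$x$ has exactly one neighbour in $C_\pi$ for each pair $\pi\subset\tau$,}
\end{equation}
and $U_+$ is cubic. A vertex of $U_-\setminus\Delta$ has three neighbours in
each $C_\pi$, by Lemma~\ref{lem:triple}. The neighbours in $U_+$ of a vertex of
$\Delta$ make up two of the sets $C_\pi$. So every vertex of $U_-$ has $18$
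neighbours in $U_+$. The two remaining degrees follow from~\eqref{eq:one}.

Let $D_\pm=\diag(\one_{U_\pm})$, and let $A_\pm$ be the adjacency matrices of
the two cubic graphs. Summing~\eqref{eq:GGG} over $z\in\Delta$ gives
$GD_+G=GD_-G$. The matrix $GD_\pm G=(GD_\pm)(D_\pm G)$ has the same spectrum as
$(D_\pm G)(GD_\pm)=18D_\pm GD_\pm$. So the two principal submatrices
$3I-A_\pm+\frac16J$ of $G$ are cospectral. Each has eigenvalue $9$ on $\one$
and acts as $3I-A_\pm$ on $\one^\perp$. Thus $A_+$ and $A_-$ are cospectral.
\end{proof}

\begin{lemma}\label{lem:companion}
The set $U_+$ contains exactly one biclique.
\end{lemma}
\begin{proof}
\emph{Existence.}
A cubic graph on $54$ vertices with $c$ four-cycles has $15\cdot54+8c$ closed
walks of length four, so its spectrum determines $c$. As $U_-\supset\Delta$
contains a four-cycle, so does $U_+$.

Let $xfyg$ be any four-cycle in $U_+$, and let $\nu\le3$ be the number of
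common neighbours of $x,y$ in $U_+$. By~\eqref{eq:two} they have $\nu+6$
common neighbours in $U_-$. So $36-(\nu+6)\ge27$ vertices of $U_-$ are adjacent
to $x$ or $y$. Likewise at least $27$ are adjacent to $f$ or $g$. These two
sets are disjoint because $K$ has no triangles, and $|U_-|=54$ forces $\nu=3$.
Thus opposite vertices of any four-cycle in $U_+$ have the same three
neighbours in $U_+$. Let $f,g,h$ be those of $x$ and $y$. The cycles $xfyg$ and
$xfyh$ show that $f,g,h$ have the same three neighbours in $U_+$, and we have a
biclique.

\emph{Uniqueness.}
If $\Delta'\subset U_+$ is a biclique, then $G\eps=18\eps$ gives
\[
\ip{\eps}{\eps_{\Delta'}}=-\ip{G\eps}{\one_{\Delta'}}=-108.
\]
Both vectors have squared length $108$ by Lemma~\ref{lem:cubic}, so
$\eps_{\Delta'}=-\eps$. Suppose that $\Delta''\subset U_+$ is another biclique.
Then $\eps_{\Delta''}=\eps_{\Delta'}$. Also $\Delta'$ and $\Delta''$ are
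different components of the cubic graph on $U_+$, so they are disjoint and no
edge joins them.

Take distinct $x,y$ in one side of $\Delta'$, and let $\rho$ be a side of
$\Delta''$. A common neighbour $w$ of $x,y$ either lies in $\Delta'$ or
satisfies $\eps_{\Delta''}(w)=\eps_{\Delta'}(w)=1$. In both cases $w$ has zero
or two neighbours in $\rho$. So the number of pairs $(w,z)$ with $z\in\rho$
and $w$ adjacent to all of $x,y,z$ is even. But each of the three triples
$\{x,y,z\}$ is independent, so this number is $9$ by Lemma~\ref{lem:triple}.
\end{proof}

\subsection{Crowns and divisibility}
A \emph{crown} is a set of twelve vertices $s_1,\dots,s_6,t_1,\dots,t_6$ whose
induced edges are the $s_it_l$ with $i\ne l$. Its bicliques are the sets
\[
\Delta_S=\{s_i:i\in S\}\cup\{t_l:l\notin S\},\qquad
S\subset\{1,\dots,6\},\quad|S|=3.
\]

\begin{lemma}\label{lem:crown}
Every biclique $\Delta$ lies in exactly one crown.
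\end{lemma}
\begin{proof}
Let $\Delta'$ be the biclique in $U_+$. By~\eqref{eq:cover} and its
counterpart with $\sigma,\tau$ exchanged, one side $\sigma'$ of $\Delta'$
consists of one vertex from each $C_\pi$ with $\pi\subset\tau$, and the other
side $\tau'$ consists of one vertex from each $C_\pi$ with
$\pi\subset\sigma$. So $\Delta\cup\Delta'$ is a crown, with sides
$\sigma\cup\sigma'$ and $\tau\cup\tau'$.

Conversely, if $\Delta=\Delta_S$ in some crown, then the other six vertices of
the crown form a biclique, and each has two neighbours in $\Delta$. By
Lemma~\ref{lem:companion} this biclique is $\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krein}]
Fix an edge $st$. A biclique through it is determined by the side containing
$t$, which consists of $t$ and any two other neighbours of $s$. So there are
$\binom{56}2=1540$ such bicliques. Each lies in exactly one crown, and each
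crown through $st$ contains exactly $\binom42=6$ of them. But $6$ does not
divide $1540$.
\end{proof}

\section{Verification and use of language models}

This proof and its exposition were produced by a large language model.
No step relies on a computer calculation, and all the arithmetic can be
checked by hand. The present argument has not been formalized; the Lean
development described in \cite{Akiyama} verifies the proof given there.

\section{Conclusion}

A single vertex of $\Gamma$ determines a $12$-dimensional space with no evident
preferred basis. The symmetry~\eqref{eq:symmetry} ties these spaces together,
and one vanishing trace then provides a basis adapted to all of them. In that
basis the $57$ missing points appear as coordinates, and the problem on $266$
vertices reduces to a count in the Krein graph on $324$ vertices.

\end{document}
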